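\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\renewcommand\thetheorem{\ifnum\value{subsection}>0 \thesubsection.\arabic{theorem}\else\thesection.\arabic{theorem}\fi}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\T}{\mathbf T}
\newcommand{\U}{\mathbf U}
\newcommand{\XX}{\mathbf X}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
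\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ol}{\overline}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Compactification of reductive group schemes by clearing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nath proved that an isotrivial reductive group scheme has a smooth projective compactification to which left and right translations extend. We give a short proof, assuming only that the radical is isotrivial. The compactification is the closure of the group under a linear system obtained by clearing the denominators of coordinates on the big cell.
\end{abstract}

\maketitle

\section{Introduction}

A reductive group scheme $G$ over a scheme $S$ is \emph{isotrivial} if some finite \'etale surjection $S'\to S$ splits it. The same cover then splits the maximal central torus $\rad(G)$. We call an $S$-scheme \emph{projective} if it is a closed subscheme of $\PP(\mathcal M)$ for a finite locally free $\OO_S$-module $\mathcal M$.

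In his work on torsors over regular rings, \v{C}esnavi\v{c}ius proposed the following.

\begin{conjecture}[{\cite[Conjecture 6.2.3]{Ces}}]\label{conj}
Over a Noetherian base, every isotrivial reductive group $G$ admits a fiberwise-dense open immersion, equivariant for left translation, into a projective scheme with a left $G$-action.
\end{conjecture}

Tori were treated in \cite[\S6.3]{Ces} and adjoint groups by Li \cite{Li23}. Nath \cite[Theorem 1.2]{Nath} settled the conjecture over any base, with a compactification that is smooth and equivariant on both sides. Bruneaux and Scavia \cite[\S6 and Appendix A]{BrS} used his result to treat groups with isotrivial radical, obtaining projectivity over quasi-compact quasi-separated bases. We give a direct proof of Nath's theorem, which applies under this weaker hypothesis as well.

\begin{theorem}\label{thm:main}
Let $S$ be any scheme and $G$ a reductive $S$-group such that $\rad(G)$ is isotrivial; for instance, let $G$ be isotrivial. Then $G$ is a fiberwise-dense open subscheme of a smooth, projective, finitely presented $S$-scheme $\ol G$ to which the action $(g,h)\cdot x=gxh^{-1}$ of $G\times_S G$ extends.
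\end{theorem}

Nath follows Martens--Thaddeus \cite{MT} and takes a GIT quotient of a base change of the Vinberg monoid. This requires the theory of that monoid over $\ZZ$, an open cell in it, the determination of a semistable locus, and a proof of properness. For split groups, there are also integral models of toroidal embeddings due to Li \cite{Li25}, who uses rational actions and algebraic spaces, and to Bao--Song \cite{BaS}, who use canonical bases of quantum groups.

We return to the method of De Concini--Procesi \cite{DP} and Strickland \cite{Str}: take the closure of the group in the projective space of a representation, and study it near the big cell. See also \cite{DS}, \cite[Chapter 6]{BK}, and, for reductive groups in characteristic $0$, \cite{Tim}. The main step of that method is a local structure theorem identifying affine charts of the closure. Our observation is that this step becomes a short computation over $\ZZ$ if one chooses the charts first and the representation afterwards. We write down generators of the desired coordinate rings, multiply them by a common denominator, and take the span of their translates. The coordinate rings of the resulting charts contain the desired ones by construction, and a bound on weights (Lemma \ref{lem:weights}) shows that they are no larger. Projectivity is automatic, and the nonsplit case follows by twisting a vector bundle.

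No compactification of a reductive group is assumed known, even over a field, and no highest weight theory is used. Apart from the basic structure of reductive group schemes and standard facts on fans and descent, the proof has two ingredients, both also used in \cite{Nath}. One is the Cartan decomposition. The other is the existence of invariant smooth projective fans \cite{CHS}, whose proof we include.

\begin{remark}
The paper \cite{Nath} also contains a refinement for semisimple groups and a counterexample for a non-isotrivial torus. We do not revisit those two results.
\end{remark}

\section{Functions on the big cell}\label{sec:cell}

\subsection{A common denominator}
Let $\G$ be a pinned split reductive group over $\ZZ$, with maximal torus $\T$ and opposite Borel subgroups $\B_\pm=\T\U_\pm$. Write $\XX^\bullet$ and $\XX_\bullet$ for the character and cocharacter lattices of $\T$, and $e^\mu\in\OO(\T)$ for the function given by $\mu\in\XX^\bullet$. Let $2\rho$ be the sum of the positive roots. We write $\eta\preceq\chi$ if $\eta-\chi$ is a possibly empty sum of negative roots.

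Each of $\U_\pm$ is an affine space, the product of its root groups, and multiplication identifies $\Omega=\U_-\times\T\times\U_+$ with an open subscheme of $\G$ \cite[Expos\'e XXII, 4.1.2]{SGA3}. Since $\G$ is integral, we have
\[
\OO(\G)\subset\OO(\Omega)=\OO(\U_-)\otimes\ZZ[\XX^\bullet]\otimes\OO(\U_+).
\]
We regard the three tensor factors as subrings of $\OO(\Omega)$. The next lemma goes back to Chevalley \cite{Che}.

\begin{lemma}\label{lem:d}
The function $d=e^{2\rho}$ is regular on $\G$, and its nonvanishing locus is $\Omega$. Hence $\OO(\Omega)=\OO(\G)[1/d]$.
\end{lemma}

\begin{proof}
Let $\delta(g)$ be the determinant of the composite map of Lie algebra modules
\[
\mf u_+\xrightarrow{\Ad(g)}\mf g\longrightarrow\mf g/\mf b_-\simeq\mf u_+ .
\]
The groups $\B_+$ and $\B_-$ act on $\mf u_+$ and $\mf g/\mf b_-$, respectively, with determinant $2\rho$. Thus $\delta(b_-gb_+)=e^{2\rho}(b_-)\,\delta(g)\,e^{2\rho}(b_+)$ for $b_\pm\in\B_\pm$, and in particular $\delta|_\Omega=d$. By the Bruhat decomposition, a geometric point outside $\Omega$ lies in $\B_-\dot w\B_+$ for some $w\ne1$ in the Weyl group. Such a $w$ makes some positive root negative, so $\delta(\dot w)=0$.
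\end{proof}

\subsection{Translates}
A function on $\Omega_{\ol\QQ}$ is uniquely a finite sum $\sum_\eta c_\eta(u_-,u_+)e^\eta(t)$. Call the $\eta$ with $c_\eta\neq0$ its \emph{exponents}. By a \emph{translate} of $f\in\OO(\G)$ we mean a function $x\mapsto f(gxh)$ on $\G_{\ol\QQ}$, where $g,h\in\G(\ol\QQ)$.

\begin{lemma}\label{lem:weights}
Let $\chi\in\XX^\bullet$, and let $\varphi$ lie in $\OO(\U_-)$ or in $\OO(\U_+)$. If $f=\varphi e^\chi$ is regular on $\G$, then every exponent $\eta$ of every translate of $f$ satisfies $\eta\preceq\chi$.
\end{lemma}

\begin{proof}
Expand $f(gth)=\sum_\eta f_\eta(g,h)e^\eta(t)$ on $\G\times\T\times\G$. The coefficient of $e^\eta$ in the translate $x\mapsto f(gxh)$ is $f_\eta(gu_-,u_+h)$. So it suffices to show that $f_\eta=0$ unless $\eta\preceq\chi$.

Suppose $\varphi\in\OO(\U_-)$. For $t\in\T$ and $u_+\in\U_+$, the identity $f(xtu_+)=e^\chi(t)f(x)$ holds for $x\in\Omega$, hence for all $x\in\G$ by density. If $h=u_-su_+\in\Omega$, we get
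\[
f(gth)=e^\chi(ts)\,f(g\cdot tu_-t^{-1}).
\]
The root coordinates of $tu_-t^{-1}$ are those of $u_-$ multiplied by the $e^{-\alpha}(t)$, for $\alpha$ a positive root. As a function of $t$, the right side is therefore $e^\chi$ times a polynomial in these $e^{-\alpha}$. Thus for $\eta\not\preceq\chi$ the function $f_\eta$ vanishes on $\G\times\Omega$, and so it is zero.

If $\varphi\in\OO(\U_+)$, take $g=u_-su_+\in\Omega$ and argue in the same way with the identity $f(gth)=e^\chi(st)\,f(t^{-1}u_+t\cdot h)$. The root coordinates of $u_+$ are again multiplied by the $e^{-\alpha}(t)$.
\end{proof}

\begin{example}
Let $\G=\mathrm{SL}_2$, with matrix entries $x_{ij}$. Suppose we want a chart with coordinates $x_{21}/x_{11}$, $1/x_{11}$, $x_{12}/x_{11}$, which are functions on $\U_-$, $\T$, $\U_+$ respectively. Adjoining $1$ and clearing denominators gives $x_{11},x_{21},1,x_{12}$. Translation contributes one more function, $x_{22}$. It does not change the chart, because
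\[
x_{22}/x_{11}=(x_{21}/x_{11})(x_{12}/x_{11})+(1/x_{11})^2.
\]
The closure of $\G$ is the smooth quadric $x_{11}x_{22}-x_{12}x_{21}=z^2$ in $\PP^4_\ZZ$.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to Chevalley groups}
Keep the notation of \S\ref{sec:cell}. The automorphism group scheme of $\G$ is $\G_\ad\rtimes\Theta$, where $\Theta$ is the constant group of automorphisms preserving the pinning; $\Theta$ acts faithfully on $\XX_\bullet$ \cite[Expos\'e XXIV, Th\'eor\`eme 1.3]{SGA3}. For a finite subgroup $\Gamma\subset\Theta$, put
\[
A=\G_\ad\rtimes\Gamma,\qquad H=(\G\times\G)\rtimes A .
\]
The smooth affine $\ZZ$-group $H$ acts on $\G$ by $(g,h,a)\cdot x=g\,a(x)h^{-1}$. We will prove:

\begin{proposition}\label{prop:split}
For every finite $\Gamma\subset\Theta$, there are a representation of $H$ on a finite free $\ZZ$-module $M$, an $H$-stable closed subscheme $X\subset\PP(M)$ smooth over $\ZZ$, and an $H$-equivariant fiberwise-dense open immersion $j\colon\G\to X$.
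\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:split}]
We may work separately on the members of any partition of $S$ into open subschemes. The root datum of $G$ is locally constant. By the existence and isomorphism theorems \cite[Expos\'es XXII, XXIII, XXV]{SGA3}, we may therefore assume that $E=\underline{\operatorname{Isom}}(\G_S,G)$ is an \'etale $\G_\ad\rtimes\Theta$-torsor for some $\G$ as above.

We first replace $\Theta$ by a finite group. Let $L$ be the cocharacter lattice of $\rad(\G)$, and $\mathcal L$ the \'etale sheaf of cocharacters of $\rad(G)$. Choose a finite \'etale surjection $S'\to S$ that makes $\mathcal L$ constant, and a positive definite integral quadratic form on $\mathcal L|_{S'}$. Summing over the sheets of $S'\to S$ gives a positive definite integral form $q$ on $\mathcal L$. A local section $\epsilon$ of $E$ pulls $q$ back to a locally constant family $\epsilon^*q$ of forms on $L$. As $\G_\ad$ acts trivially on $L$, the $\Theta$-orbit of $\epsilon^*q$ is independent of $\epsilon$ and is a locally constant function on $S$. Partitioning $S$ again, assume that it is the orbit of a single form $q_0$.

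The stabilizer $\Gamma\subset\Theta$ of $q_0$ is finite. Indeed, it permutes the simple coroots and acts on $L$ through the finite orthogonal group of $q_0$, and the simple coroots together with $L$ span $\XX_\bullet\otimes\QQ$. The sections $\epsilon$ with $\epsilon^*q=q_0$ form an \'etale $A$-torsor $E_0\subset E$, and the twist of $\G_S$ by $E_0$ is $G$.

Now twist the data of Proposition \ref{prop:split} by $E_0$. By \'etale descent of modules and of closed subschemes, $M_S$ gives a finite locally free $\OO_S$-module $\mathcal M$, and $X_S$ gives a closed subscheme $\ol G\subset\PP(\mathcal M)$. The map $j$ and the action $\G\times\G\times X\to X$ are $A$-equivariant. They thus descend to an action of $G\times_SG$ on $\ol G$ and an equivariant map $G\to\ol G$. Smoothness, finite presentation, and being a fiberwise-dense open immersion can all be checked \'etale locally on $S$.
\end{proof}

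For the rest of the paper, fix a finite subgroup $\Gamma\subset\Theta$.

\subsection{An invariant polytope}
Let $C\subset\XX_\bullet\otimes\RR$ be the closed Weyl chamber on which the negative roots are nonnegative. For a cone $\sigma\subset\XX_\bullet\otimes\RR$, let $\sigma^\vee\subset\XX^\bullet$ denote the monoid of characters that are nonnegative on $\sigma$. The following is a form of the result of Brylinski and K\"unnemann presented in \cite{CHS}, and the proof is the usual equivariant toric resolution.

\begin{lemma}\label{lem:fan}
The chamber $C$ is the union of a finite set $\Sigma$ of cones, each generated by a basis of $\XX_\bullet$, with the following property. There are a finite $\Gamma$-stable set $P\subset\XX^\bullet$ and elements $\lambda_\sigma\in P$, for $\sigma\in\Sigma$, such that $P-\lambda_\sigma$ generates the monoid $\sigma^\vee$.
\end{lemma}

\begin{proof}
Recall that a fan is projective if it is the inner normal fan of a full-dimensional lattice polytope, and that star subdivisions preserve projectivity \cite[Proposition 11.1.6]{CLS}. Choose a finite $\Gamma$-stable set of nonzero characters containing the roots and a basis of $\XX^\bullet$. Their kernels cut out a $\Gamma$-stable fan in which $C$ is a union of maximal cones. It is projective, being the normal fan of the Minkowski sum of the segments joining $0$ to these characters. Pass to its barycentric subdivision, using the sum of the primitive ray generators of each cone as barycenter. This is an iterated star subdivision whose cones correspond to chains of old cones. It is $\Gamma$-stable, projective and simplicial. As $\Gamma$ preserves the dimensions of the old cones, it satisfies
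\begin{equation}\tag{$*$}
\text{distinct rays of any one cone lie in distinct $\Gamma$-orbits.}
\end{equation}

The multiplicity of a maximal cone is the index in $\XX_\bullet$ of the lattice spanned by its primitive ray generators $v_i$. Suppose the largest multiplicity is $m>1$. A cone of multiplicity $m$ contains a primitive lattice vector $v=\sum a_iv_i$ with $0\le a_i<1$. If a cone contains both $\gamma v$ and $\gamma'v$, with $\gamma,\gamma'\in\Gamma$, then $\gamma v_i$ and $\gamma'v_i$ generate rays of it whenever $a_i>0$, so $\gamma v=\gamma'v$ by $(*)$. Hence, when we star subdivide at all points of $\Gamma v$, each cone is subdivided at most once and the order is irrelevant. The new fan is again $\Gamma$-stable, projective and simplicial, and it satisfies $(*)$ since each cone has at most one new ray. The multiplicity of a new maximal cone is that of the old cone containing it times one of the $a_i$, hence less than $m$. So fewer cones have multiplicity $m$. Repeating, we reach a fan in which all multiplicities are $1$. Let $\Sigma$ be the set of its maximal cones lying in $C$.

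This fan is the normal fan of a lattice polytope $\Pi_0$, hence also of the $\Gamma$-stable Minkowski sum $\Pi=\sum_{\gamma\in\Gamma}\gamma\Pi_0$. Let $P=\Pi\cap\XX^\bullet$, and let $\lambda_\sigma$ be the vertex with normal cone $\sigma$. Then $P-\lambda_\sigma\subset\sigma^\vee$. The first lattice points along the edges leaving $\lambda_\sigma$ give the basis of $\XX^\bullet$ dual to the generators of $\sigma$, and this basis generates $\sigma^\vee$.
\end{proof}

\subsection{Compactification as a closure}
Choose finite $\Gamma$-stable sets $F_\pm$ of ring generators of $\OO(\U_\pm)$, each containing $1$, and put
\[
F=\{\varphi e^\mu:\varphi\in F_-\cup F_+,\ \mu\in P\}\subset\OO(\Omega).
\]
By Lemma \ref{lem:d}, there is an $n\ge1$ with $d^{n-1}F\subset\OO(\G)$. Let $V\subset\OO(\G_\QQ)$ be the $(\G\times\G)_\QQ$-subrepresentation generated by the finite set $d^nF$. It is finite-dimensional, and $V_{\ol\QQ}$ is spanned by the translates of the elements of $d^nF$. Define
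\[
M=V\cap\OO(\G).
\]
This is a finite free $\ZZ$-module, being a submodule of finite rank of the free module $\OO(\Omega)$. The space $V_{\ol\QQ}$ is stable under translations, hence under inner automorphisms. It is stable under $\Gamma$ because $d^nF$ is. So $V$ is $H_\QQ$-stable. The coaction therefore sends $M$ into $(V\otimes\OO(H))\cap(\OO(\G)\otimes\OO(H))$, which equals $M\otimes\OO(H)$ since $H$ is flat. Thus $M$ is a representation of $H$.

For $\sigma\in\Sigma$, put $f_\sigma=d^ne^{\lambda_\sigma}\in M$. It is a unit on $\Omega$ and is divisible by $d$ in $\OO(\G)$, so its nonvanishing locus is exactly $\Omega$. The common zero locus of $M$ in $\G$ is stable under translation and misses the identity section, so it is empty. We obtain an $H$-equivariant morphism
\[
j\colon\G\longrightarrow\PP(M)=\operatorname{Proj}\operatorname{Sym}M .
\]
Let $X$ be its scheme-theoretic image. It is integral. It is also $H$-stable, because $H$ is flat and scheme-theoretic images of quasi-compact morphisms commute with flat base change \cite[Tag 081I]{Stacks}. Let $X_\sigma\subset X$ be the affine open subscheme on which the homogeneous coordinate $f_\sigma$ does not vanish. Then $j^{-1}(X_\sigma)=\Omega$.

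\begin{proposition}\label{prop:chart}
The map $j\colon\Omega\to X_\sigma$ identifies $\OO(X_\sigma)$ with the subring
\[
R_\sigma=\OO(\U_-)\otimes\ZZ[\sigma^\vee]\otimes\OO(\U_+)\subset\OO(\Omega).
\]
In particular, $X_\sigma$ is an affine space over $\ZZ$, and $\Omega\to X_\sigma$ is a fiberwise-dense open immersion.
\end{proposition}

\begin{proof}
By the definition of $X$, the ring $\OO(X_\sigma)$ is the subring of $\OO(\Omega)$ generated by the ratios $f/f_\sigma$ with $f\in M$. Taking $f=d^n\varphi e^{\lambda_\sigma}$ gives every $\varphi\in F_\pm$. Taking $f=d^ne^\mu$ gives $e^{\mu-\lambda_\sigma}$ for every $\mu\in P$. These elements generate $R_\sigma$, so $R_\sigma\subset\OO(X_\sigma)$.

Conversely, let $f\in M$. It is a $\ol\QQ$-linear combination of translates of the functions $\varphi e^{\mu+2n\rho}\in d^nF$, while $f_\sigma=e^{\lambda_\sigma+2n\rho}$. By Lemma \ref{lem:weights}, each exponent of $f/f_\sigma$ is an element of $P-\lambda_\sigma$ plus a sum of negative roots. The negative roots lie in $\sigma^\vee$ because $\sigma\subset C$. So $f/f_\sigma$ is an element of $\OO(\Omega)$ whose exponents all lie in $\sigma^\vee$, that is, an element of $R_\sigma$.

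The last assertion holds because $\sigma^\vee$ is generated by a basis of $\XX^\bullet$.
\end{proof}

To see that these charts suffice, we use the Cartan decomposition, which serves to prove properness in \cite{Li23,Nath}. It states that if $R$ is a complete discrete valuation ring with algebraically closed residue field and fraction field $K$, then
\[
\G(K)=\G(R)\,\T(K)\,\G(R).
\]
See \cite{IM} and \cite[Theorem 1.1]{AHH}.

\begin{proposition}\label{prop:cover}
The action map $\pi\colon\coprod_{\sigma\in\Sigma}\G\times\G\times X_\sigma\to X$ is smooth and surjective.
\end{proposition}

\begin{proof}
The action map $\G\times\G\times X\to X$ differs from the projection by an automorphism of its source, so $\pi$ is smooth.

The generic point of $X$ lies in the open subscheme $j(\Omega)\simeq\Omega$, hence in the image of $\pi$. Let $x\in X$ be any other point. There are a discrete valuation ring $R$, with fraction field $K$, and a morphism $\xi\colon\Spec R\to X$ sending the generic point to the generic point and the closed point to $x$ \cite[II, 7.1.7]{EGA}. After enlarging $R$, we may assume that it is complete with algebraically closed residue field \cite[$0_{\mathrm{III}}$, 10.3.1]{EGA}. The point $\xi_K$ factors through $j(\Omega)$, so $\xi_K=j(gth^{-1})$ for some $g,h\in\G(R)$ and $t\in\T(K)$.

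Define $\nu\in\XX_\bullet$ by $\langle\mu,\nu\rangle=\operatorname{val}(e^\mu(t))$. The Weyl group has representatives in $\G(R)$, so by conjugating $t$ and changing $g,h$ we may assume $\nu\in C$. Choose $\sigma\in\Sigma$ containing $\nu$. Then $e^\mu(t)\in R$ for all $\mu\in\sigma^\vee$. By Proposition \ref{prop:chart}, $j(t)$ extends to a point $y\in X_\sigma(R)$. The $R$-points $\xi$ and $\pi(g,h,y)$ of the separated scheme $X$ agree over $K$, so they are equal. Hence $x$ is in the image of $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
The source of the smooth surjection $\pi$ is smooth over $\ZZ$ by Proposition \ref{prop:chart}. Hence $X$ is smooth over $\ZZ$ \cite[Tag 05B5]{Stacks}. Since $j$ is equivariant and $j^{-1}(X_\sigma)=\Omega$, the base change of $j\colon\G\to X$ along $\pi$ is
\[
\coprod_{\sigma\in\Sigma}\G\times\G\times\Omega\xrightarrow{\ \mathrm{id}\times\mathrm{id}\times j\ }\coprod_{\sigma\in\Sigma}\G\times\G\times X_\sigma .
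\]
This is a fiberwise-dense open immersion, again by Proposition \ref{prop:chart}. By faithfully flat descent, $j$ is an open immersion \cite[Tag 02L3]{Stacks}. Its image is fiberwise dense because $\pi$ is surjective. This proves Proposition \ref{prop:split}, and with it Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{AHH21}

\bibitem[AHH21]{AHH} J. Alper, D. Halpern-Leistner, and J. Heinloth, \emph{Cartan--Iwahori--Matsumoto decompositions for reductive groups}, Pure Appl. Math. Q. 17 (2021); arXiv:1903.00128.

\bibitem[BaS25]{BaS} H. Bao and J. Song, \emph{Dual canonical bases and embeddings of symmetric spaces}, arXiv:2505.01173.

\bibitem[BK05]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[BrS26]{BrS} M. Bruneaux and F. Scavia, \emph{Comb smoothing and local triviality of homogeneous spaces over a relative curve}, arXiv:2607.02014.

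\bibitem[\v{C}es22]{Ces} K. \v{C}esnavi\v{c}ius, \emph{Problems about torsors over regular rings}, Acta Math. Vietnam. 47 (2022).

\bibitem[Che61]{Che} C. Chevalley, \emph{Certains sch\'emas de groupes semi-simples}, S\'eminaire Bourbaki, Exp. 219 (1961).

\bibitem[CHS05]{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari, and A. N. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005).

\bibitem[CLS11]{CLS} D. Cox, J. Little, and H. Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DP83]{DP} C. De Concini and C. Procesi, \emph{Complete symmetric varieties}, in Invariant theory (Montecatini, 1982), Lecture Notes in Math. 996, Springer, 1983.

\bibitem[DS99]{DS} C. De Concini and T. A. Springer, \emph{Compactification of symmetric varieties}, Transform. Groups 4 (1999).

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique} II, III, Publ. Math. IH\'ES 8, 11 (1961).

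\bibitem[IM65]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES 25 (1965).

\bibitem[Li23]{Li23} S. Li, \emph{An equivariant compactification for adjoint reductive group schemes}, arXiv:2308.01715.

\bibitem[Li25]{Li25} S. Li, \emph{Toroidal embedding of Chevalley groups over $\ZZ$}, arXiv:2506.02638.

\bibitem[MT16]{MT} J. Martens and M. Thaddeus, \emph{Compactifications of reductive groups as moduli stacks of bundles}, Compos. Math. 152 (2016).

\bibitem[Nat26]{Nath} A. Nath, \emph{Compactification of reductive group schemes}, arXiv:2601.22462.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes}, Lecture Notes in Math. 151--153, Springer, 1970.

\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

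\bibitem[Str87]{Str} E. Strickland, \emph{A vanishing theorem for group compactifications}, Math. Ann. 277 (1987).

\bibitem[Tim03]{Tim} D. A. Timashev, \emph{Equivariant compactifications of reductive groups}, Sb. Math. 194 (2003).

\end{thebibliography}

\end{document}
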